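# Depth can commute with all ultraproducts: a solution to Monk's Problem 12

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monk asked whether ZFC proves that there is an ultraproduct of Boolean algebras whose depth exceeds the size of the ultraproduct of the depths. We show that it does not, assuming the consistency of a proper class of supercompact cardinals. In our model the two cardinals are equal for every ultrafilter and every family of infinite Boolean algebras. The main tool is a forcing that makes all uniform ultrafilters on a regular cardinal regular while preserving a consequence of supercompactness.

## 1. Introduction

A *$\lambda$-chain* in a partial order is a strictly increasing sequence of length $\lambda$. The depth of a Boolean algebra $B$ is the supremum of the cardinals $\lambda$ such that $B$ has a $\lambda$-chain. Problem 12 of Monk [12] asks whether there is, in ZFC, an example of

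$$\operatorname{Depth}\Big(\prod_{i<\kappa}B_i/D\Big)>\Big|\prod_{i<\kappa}\operatorname{Depth}(B_i)/D\Big|.\tag{M}$$

**Previous results.**

* Shelah [15, §5] constructed an example with $\kappa=\omega$ from $\square_\lambda$ and $\lambda^{\aleph_0}=\lambda$. So examples exist in $L$.
* Shelah [16] proved the following. Suppose $\lambda$ is regular, $\nu^\kappa<\lambda$ for all $\nu<\lambda$, and there is a strongly compact cardinal in $(\kappa,\lambda]$. Then a $\lambda$-chain in the ultraproduct yields one in a factor. This excludes examples only when a strongly compact cardinal separates the size of the index set from the length of the chain.
* Garti and Shelah [4, 5] showed that if $\lambda^\kappa=\lambda$ bounds the depths of the factors, then $\lambda^+$ bounds the depth of the ultraproduct. They also excluded (M) in certain cases of small cofinality.
* Under GCH, the inequality $\ge$ holds for regular ultrafilters [12, Theorem 4.14], [13].
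* The analogous problems for Length and for $\operatorname{Depth}^+$ do have ZFC examples; see [6].

The 2004 preprint of [16] announced a ZFC example of (M). The main result of the published paper is instead the theorem quoted above (see its restatement in [4]), and Garti and Shelah later recorded the problem as open [6]. We answer it negatively.

**Main Theorem.** *If ZFC with a proper class of supercompact cardinals is consistent, then so is ZFC + GCH together with the following statements.*

1. *Every uniform ultrafilter on an infinite cardinal is regular.*
2. *Let $D$ be an ultrafilter on an infinite cardinal $\kappa$, and let $\lambda$ be regular with $\nu^\kappa<\lambda$ for all $\nu<\lambda$. If an ultraproduct $\prod_{i<\kappa}P_i/D$ of partial orders has a $\lambda$-chain, then $\{i:P_i\text{ has a }\lambda\text{-chain}\}\in D$.*
3. *For every ultrafilter $D$ on any set $I$ and all infinite Boolean algebras $B_i$,*
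$$\operatorname{Depth}\Big(\prod_{i\in I}B_i/D\Big)=\Big|\prod_{i\in I}\operatorname{Depth}(B_i)/D\Big|.$$

Finite factors never give (M), since an ultraproduct of finite algebras with $n_i$ atoms is atomic with $|\prod n_i/D|$ atoms. Hence the existence of an example of (M) is independent of ZFC, relative to our hypothesis.

Large cardinals cannot be avoided. By [15], statement (3) implies that $\square_\lambda$ fails at $\lambda=\beth_{\omega_1}$. By Steel [18], this implies determinacy in $L(\mathbb R)$.

**Method.** Statement (2) is a compactness property, which we obtain by collapsing supercompact cardinals. It bounds the depth by $\mu=|\prod\operatorname{Depth}(B_i)/D|$ when $\mu^\kappa=\mu$. This equation holds for regular ultrafilters but can fail for others, and with large cardinals there can be nonregular ultrafilters even on $\omega_1$ [3]. The usual route to (1) is fine structure [2], which also supplies the squares that give (M). We therefore force (1) directly, in a way that preserves (2).

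Several ideas have precedents.

* The global collapse follows Lambie-Hanson's model of the narrow system property [10].
* Destroying and then resurrecting a large cardinal is Kunen's technique [9]. Our use of the square of the resurrecting forcing is in the spirit of Shani [14].
* Forcing a graph together with colourings that eventually respect each edge is reminiscent of Komjáth [8].
* Lemma 2.3 uses Silver's finest-partition argument [17]. It is modelled on results about indecomposable ultrafilters due to Goldberg and to Lambie-Hanson, Rinot and Zhang; see [11].

**Conventions.** "For $D$-most $i$" means on a set in $D$. An ultrafilter on $\kappa$ is *uniform* if all its members have size $\kappa$. It is *regular* if it contains a point-finite family $\langle E_\xi:\xi<\kappa\rangle$, meaning that each $i<\kappa$ lies in $E_\xi$ for only finitely many $\xi$.

In forcing, $q\le p$ means that $q$ is stronger. The terms *$\rho$-closed* and *$\rho$-directed closed* refer to fewer than $\rho$ conditions. Standard facts about product forcing and the Lévy collapse are in [7].

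## 2. A sufficient condition

**Definition 2.1.** A family $\mathcal I$ of sets is *$\theta$-directed* if any fewer than $\theta$ members are contained in a single member. Let $D$ be an ultrafilter on $\kappa$. A *$D$-system* on $\mathcal I$ is a family $X=\langle X_i^a:a\in\mathcal I,\ i<\kappa\rangle$ with $X_i^a\subseteq a$ such that, whenever $a\subseteq b$ are in $\mathcal I$,
$$X_i^b\cap a=X_i^a\quad\text{for $D$-most }i.$$
A *thread* of $X$ is a sequence $\langle T_i:i<\kappa\rangle$ of subsets of $\bigcup\mathcal I$ such that, for each $a\in\mathcal I$, we have $T_i\cap a=X_i^a$ for $D$-most $i$.

$\mathrm{Th}(\kappa)$ is the statement that, for every ultrafilter $D$ on $\kappa$, every $D$-system on a $\kappa^{++}$-directed family has a thread.

We shall build a model of the following three statements.

* **(A)** GCH holds and there is no measurable cardinal.
* **(B)** Every uniform ultrafilter on a regular cardinal is regular.
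* **(C)** $\mathrm{Th}(\kappa)$ holds for every infinite $\kappa$.

The next three lemmas show that this suffices.

**Lemma 2.2.** *(C) implies (2).*

*Proof.* Let $\langle x_\alpha/D:\alpha<\lambda\rangle$ be a chain. Write $\alpha<_i\beta$ if $\alpha<\beta$ and $x_\alpha(i)<x_\beta(i)$, and put $Y_i(\beta)=\{\alpha:\alpha<_i\beta\}$. If $\beta<\gamma$, then for $D$-most $i$ we have $\beta<_i\gamma$, and hence $Y_i(\beta)\subseteq Y_i(\gamma)$.

Fix $\delta<\lambda$. The classes $\langle Y_i(\beta)\cap\delta:i<\kappa\rangle/D$ are weakly increasing in $\beta$. We claim that they are eventually constant. Otherwise they increase strictly along an increasing sequence $\langle\gamma_\xi:\xi<\lambda\rangle$. Choose $g_\xi:\kappa\to\delta$ with $g_\xi(i)\in Y_i(\gamma_{\xi+1})\setminus Y_i(\gamma_\xi)$ for $D$-most $i$. If $\xi<\eta$, then for $D$-most $i$ the set $Y_i(\gamma_\eta)$ contains $g_\xi(i)$ but not $g_\eta(i)$. So the $g_\xi$ are distinct, contradicting $|\delta|^\kappa<\lambda$.

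Choose $b(\delta)\in[\delta,\lambda)$ from which the classes are constant, and let $X_i^\delta=Y_i(b(\delta))\cap\delta$. This is a $D$-system on $\{\delta:\delta<\lambda\}$. That family is $\kappa^{++}$-directed, since $\lambda>2^\kappa$ is regular. Let $\langle T_i:i<\kappa\rangle$ be a thread. Each $\alpha<\lambda$ belongs to $X_i^{\alpha+1}$ for $D$-most $i$, and hence to $T_i$ for $D$-most $i$.

Recursively choose $\delta_\xi<\lambda$ for $\xi<\lambda$ so that, with $\beta_\xi=b(\delta_\xi)$, we have $\beta_\eta<\delta_\xi$ whenever $\eta<\xi$. Then
$$A_\xi=\{i:\ \beta_\xi\in T_i\ \text{ and }\ T_i\cap\delta_\xi=Y_i(\beta_\xi)\cap\delta_\xi\}\in D.$$
If $\eta<\xi$ and $i\in A_\eta\cap A_\xi$, then $\beta_\eta\in T_i\cap\delta_\xi$, so $\beta_\eta<_i\beta_\xi$. Thus $P_i$ has a $\lambda$-chain whenever $i\in A_\xi$ for unboundedly many $\xi$. Since $\lambda>\kappa$ is regular, some $A_\xi$ consists entirely of such $i$. ∎

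**Lemma 2.3.** *(A), (B) and (C) imply (1).*

*Proof.* Suppose $\kappa$ is the least infinite cardinal carrying a nonregular uniform ultrafilter $D$. By (B), $\kappa$ is singular, and by GCH it is a strong limit.

Let $\Gamma$ be the set of infinite cardinals $\tau<\kappa$ such that some function maps $D$ to a uniform ultrafilter on $\tau$. Then $\operatorname{cf}\kappa\in\Gamma$. By minimality of $\kappa$ and taking preimages, $D$ contains a point-finite family indexed by $\tau$ for each $\tau\in\Gamma$.

Suppose $\Gamma$ contains a sequence $\langle\tau_\xi:\xi<\operatorname{cf}\kappa\rangle$ cofinal in $\kappa$. Take point-finite families $\langle E_\xi:\xi<\operatorname{cf}\kappa\rangle$ and $\langle E^\xi_\eta:\eta<\tau_\xi\rangle$ in $D$. The sets $E_\xi\cap E_\eta^\xi$ then show that $D$ is regular. So $\Gamma$ is bounded by an infinite cardinal $\nu<\kappa$. Consequently:

$(*)$ Every function on $\kappa$ with fewer than $\kappa$ values takes at most $\nu$ values on some set in $D$.

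Say that $\psi$ *factors through* $\varphi$ if $\psi=h\circ\varphi$ on a set in $D$, for some $h$. We claim that there is $\varphi:\kappa\to\nu$ through which every $\psi:\kappa\to\nu$ factors.

Suppose not. Choose $\psi_\zeta:\kappa\to\nu$ for $\zeta<\nu^+$ so that $\psi_\zeta$ does not factor through the function $\Phi_\zeta(\xi)=\langle\psi_\eta(\xi):\eta<\zeta\rangle$. This is possible because, by $(*)$, $\Phi_\zeta$ itself factors through a function into $\nu$. By $(*)$ again, $\Phi_{\nu^+}$ takes at most $\nu$ values on some $A\in D$. For some $\zeta<\nu^+$, these values have distinct restrictions to $\zeta$. Then $\psi_\zeta$ factors through $\Phi_\zeta$ on $A$, a contradiction.

Fix such a $\varphi$, and let $E$ be the image of $D$ under $\varphi$. By $(*)$, every function with fewer than $\kappa$ values factors through $\varphi$. Let $\mathcal I=[\mathcal P(\kappa)]^{\le\nu^+}$. For $a\in\mathcal I$ we can therefore choose $X_i^a\subseteq a$, for $i<\nu$, so that
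$$\{A\in a:\xi\in A\}=X^a_{\varphi(\xi)}\quad\text{for $D$-most }\xi.$$
This is an $E$-system on a $\nu^{++}$-directed family. Let $\langle T_i:i<\nu\rangle$ be a thread. For each $a\in\mathcal I$,
$$\{A\in a:\xi\in A\}=T_{\varphi(\xi)}\cap a\quad\text{for $D$-most }\xi.\tag{$**$}$$

Let $Z$ be the set of $i$ for which $T_i$ is not a countably complete ultrafilter on $\kappa$. For $i\in Z$, a witness to this gives a countable $a_i\subseteq\mathcal P(\kappa)$ on which $T_i$ differs from every principal ultrafilter. For $i\notin Z$, the ultrafilter $T_i$ is principal by (A), say at $\xi_i$.

Put $A^*=\{\xi_i:i\in\nu\setminus Z\}$ and apply $(**)$ to $a=\{A^*\}\cup\bigcup_{i\in Z}a_i$. Any $\xi$ satisfying the equation has $\varphi(\xi)\notin Z$. So $A^*\in T_{\varphi(\xi)}$, and hence $\xi\in A^*$. Thus $A^*\in D$, although $|A^*|\le\nu$. This contradicts uniformity. ∎

**Lemma 2.4.** *GCH, (1) and (2) imply (3).*

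*Proof.* The principal case is trivial. Otherwise, restricting to a member of $D$ of least size, we may assume that $D$ is uniform on an infinite cardinal $\kappa$. By (1), there are finite sets $w_i\subseteq\kappa$ such that each $\xi<\kappa$ lies in $w_i$ for $D$-most $i$. Put
$$\lambda_i=\operatorname{Depth}(B_i),\qquad \mu=\Big|\prod\lambda_i/D\Big|,\qquad B=\prod B_i/D.$$
Every $B_i$ has an $\omega$-chain, so every $\lambda_i$ is infinite.

*Upper bound.* A sequence $\langle g_\xi/D:\xi<\kappa\rangle$ in $\prod\lambda_i/D$ can be recovered from the class of the function $i\mapsto\langle g_\xi(i):\xi\in w_i\rangle$. Since $\lambda_i^{|w_i|}\le\lambda_i$, we get $\mu^\kappa=\mu$. So (2) applies to $\mu^+$. If $B$ had a $\mu^+$-chain, then $\lambda_i\ge\mu^+$ for $D$-most $i$, contradicting the definition of $\mu$.

*Lower bound.* This is known [12, 13], but we include the argument. Let $\lambda$ be the least cardinal with $\lambda_i\le\lambda$ for $D$-most $i$. Then $\mu\le\lambda^\kappa$. For each $\nu<\lambda$, $D$-most $B_i$ have a $\nu^+$-chain.

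If $\operatorname{cf}\lambda>\kappa$, this already gives $\operatorname{Depth}(B)\ge\lambda=\lambda^\kappa$.

If $\lambda\le\kappa$, then $\lambda^\kappa=\kappa^+$. Any functions $g_\xi:\kappa\to\omega$, for $\xi<\kappa$, are strictly bounded modulo $D$ by $i\mapsto\sup\{g_\xi(i)+1:\xi\in w_i\}$. So $\omega^\kappa/D$ has a $\kappa^+$-chain, and hence so does $B$.

If $\operatorname{cf}\lambda\le\kappa<\lambda$, then $\lambda^\kappa=\lambda^+$. Choose infinite cardinals $\nu_\xi<\lambda$, for $\xi<\kappa$, with supremum $\lambda$. Put
$$\tau_i=\max\big(\{\omega\}\cup\{\nu_\xi^+:\xi\in w_i,\ \nu_\xi<\lambda_i\}\big).$$
Then $\tau_i$ is regular and $B_i$ has a $\tau_i$-chain. A subset of $\prod\tau_i$ of size at most $\lambda$ can be written as $\bigcup_{\xi<\kappa}F_\xi$ with $|F_\xi|\le\nu_\xi$. It is strictly bounded modulo $D$ by the function
$$i\mapsto\sup\{g(i)+1:\ g\in F_\xi,\ \xi\in w_i,\ \nu_\xi<\lambda_i\}<\tau_i.$$
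So $\prod\tau_i/D$ has a $\lambda^+$-chain, and hence so does $B$. ∎

## 3. Pulling threads back from generic extensions

**Lemma 3.1.** *In a model $N$ of ZFC, let $D$ be an ultrafilter on $\kappa$, and let $X$ be a $D$-system on a $\kappa^+$-directed family $\mathcal I$. Suppose that $\mathbb Q\times\mathbb Q$ adds no $\kappa$-sequences of ordinals and that $\mathbb Q$ forces $X$ to have a thread. Then $X$ has a thread in $N$.*

*Proof.* Let $H_0\times H_1$ be generic, and let $T^0\in N[H_0]$ and $T^1\in N[H_1]$ be threads. For each $i$ with $T_i^0\ne T_i^1$, choose a point in their symmetric difference. This choice function is in $N$, so its range is contained in some $a\in\mathcal I$.

For $D$-most $i$ we have $T_i^0\cap a=X_i^a=T_i^1\cap a$. Hence $E=\{i:T_i^0=T_i^1\}\in D$. The set $\{(i,x):i\in E,\ x\in T_i^0\}$ is a subset of $N$ lying in both $N[H_0]$ and $N[H_1]$. By mutual genericity it lies in $N$. Taking $T_i=T_i^0$ for $i\in E$ and $T_i=\emptyset$ otherwise gives a thread in $N$. ∎

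**Definition 3.2.** An order-preserving map $\pi:\mathbb R\to\mathbb S$ that sends the greatest element to the greatest element is *$\rho$-good* if:

* (i) whenever $q\le\pi(r)$, there is $r'\le r$ with $\pi(r')=q$;
* (ii) the *fibre square* $\{(r_0,r_1)\in\mathbb R^2:\pi(r_0)=\pi(r_1)\}$, ordered coordinatewise, is $\rho$-closed.

The identity on a $\rho$-closed poset is $\rho$-good. Full-support products of $\rho$-good maps are $\rho$-good.

By (i), $\pi$ is a projection. So if $G$ is $\mathbb S$-generic over a model $N$ containing $\pi$, then forcing over $N[G]$ with the *quotient* $\mathbb Q=\pi^{-1}[G]$ gives an $\mathbb R$-generic filter over $N$ whose image generates $G$.

The map $(r_0,r_1)\mapsto\pi(r_0)$ on the fibre square also satisfies (i). Its quotient is dense in $\mathbb Q\times\mathbb Q$, by (i) and the directedness of $G$. This gives the following.

**Observation 3.3.** *A $\mathbb Q\times\mathbb Q$-generic extension of $N[G]$ is a generic extension of $N$ by the fibre square.*

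## 4. Forcing ultrafilters to be regular

Fix a regular uncountable $\rho$ and an ordinal $\theta>\rho$.

### 4.1. The posets

A *frame* is a tuple $b=(s,\gamma,\langle f_\xi:\xi<\gamma\rangle,t)$ with the following properties.

* $s\in[\theta]^{<\rho}$ and $\gamma<\rho$. Elements of $s$ are *vertices*, and functions $s\to2$ are *colourings*.
* Each $f_\xi$ is a colouring, called a *column*.
* $t$ is a function into $\rho$ whose domain consists of triples $(\alpha,\beta,e)$ with $\beta<\alpha$ in $s$ and $e<2$. Such a triple is an *edge at $\alpha$*, and its $t$-value is its *threshold*. A colouring $c$ *violates* the edge if $c(\beta)=e$.
* **(F)** For each $\alpha\in s$ and $\xi<\gamma$, the column $f_\xi$ violates only finitely many edges at $\alpha$ with threshold at most $\xi$.

A colouring is *admissible* if it violates only finitely many edges at each vertex. Changing finitely many values preserves admissibility.

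A frame $b'$ *extends* $b$ if $s\subseteq s'$, $\gamma\le\gamma'$, $t\subseteq t'$, $f_\xi\subseteq f'_\xi$ for $\xi<\gamma$, and the following holds.

* **(E)** Every edge $(\alpha,\beta,e)\in\operatorname{dom}t'\setminus\operatorname{dom}t$ with $\alpha\in s$ has $\beta\notin s$ and threshold at least $\gamma$.

Call the edges described in (E) *fresh*. A colouring $c'$ of $s'$ is a *safe extension* of a colouring $c$ of $s$ if $c\subseteq c'$ and $c'$ violates no fresh edge. By (E), the second requirement depends only on $c'\restriction(s'\setminus s)$. Extension of frames and safe extension of colourings are both transitive.

**The poset $\mathbb S(\rho,\theta)$.** A condition is a pair $(b,F)$, where $b$ is a frame and $F$ is a nonempty set of fewer than $\rho$ admissible colourings, closed under finite changes. We put $(b',F')\le(b,F)$ if $b'$ extends $b$ and:

* **(S1)** every member of $F$ has a safe extension in $F'$;
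* **(S2)** every member of $F'$, and every column $f'_\xi$ with $\gamma\le\xi<\gamma'$, restricts on $s$ to a member of $F$.

**The poset $\mathbb R(\rho,\theta)$.** A condition is a pair $r=(b,\langle c_k:k<\iota\rangle)$, where $b$ is a frame, $0<\iota<\rho$, and each $c_k$ is admissible. Let $F(r)$ be the closure of $\{c_k:k<\iota\}$ under finite changes. We put $r'\le r$ if $b'$ extends $b$ and:

* $\iota\le\iota'$, and $c'_k$ is a safe extension of $c_k$ for each $k<\iota$;
* (S2) holds with $F=F(r)$ and $F'=F(r')$.

Both orders are transitive. Each has a greatest element, given by the empty frame and one empty colouring.

Define $\pi(r)=(b,F(r))$. For $\theta<\theta'$ and $r\in\mathbb R(\rho,\theta')$, let $r|\theta$ be obtained by deleting all vertices $\ge\theta$ and the edges at them, and restricting all columns and colourings. Edges point downwards, so $r|\theta\in\mathbb R(\rho,\theta)$ and $r\le r|\theta$.

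**Lemma 4.1.**

* (a) *$\mathbb R(\rho,\theta)$ is $\rho$-directed closed.*
* (b) *$\pi:\mathbb R(\rho,\theta)\to\mathbb S(\rho,\theta)$ is $\rho$-good.*
* (c) *For $\theta<\theta'$, the map $r\mapsto r|\theta$ from $\mathbb R(\rho,\theta')$ to $\mathbb R(\rho,\theta)$ is $\rho$-good.*

*Proof.* (a) Given a nonempty directed set of fewer than $\rho$ conditions, form its *union* $r^*$. That is, take the unions of the vertex sets, of the ordinals $\gamma$ and $\iota$, of the functions $t$, of the $\xi$-th columns for each $\xi$, and of the $k$-th colourings for each $k$. By directedness, all columns and colourings of $r^*$ are total functions.

Fix $r$ in the directed set. Each edge of $r^*$ occurs in some $r'\le r$ in that set. Hence (E) holds between $r$ and $r^*$, and $c_k^*$ safely extends $c_k$ for each index $k$ of $r$.

It follows that the finitely many violations allowed by (F) at a pair $(\alpha,\xi)$ all appear in any one condition containing that vertex and that column. The same holds for the violations of the $k$-th colouring at $\alpha$. So $r^*$ is a condition.

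Finally, the restriction to $s$ of any column or listed colouring of $r^*$ is already determined by some $r'\le r$ in the set. This gives (S2), so $r^*\le r$.

(b) Suppose $r'\le r$, and let $c$ differ finitely from $c_k$. Then $c\cup(c'_k\restriction(s'\setminus s))$ is a safe extension of $c$ in $F(r')$. So $\pi$ preserves order.

Suppose $(b',F')\le\pi(r)$. Choose a safe extension $c'_k\in F'$ of each $c_k$, and append an enumeration of $F'$ to this list. The result is a condition $r'\le r$ with $\pi(r')=(b',F')$.

Now let $\langle(r_0^\zeta,r_1^\zeta):\zeta<\delta\rangle$ be decreasing in the fibre square, with $0<\delta<\rho$. The two unions $r_0^*$ and $r_1^*$ have the same frame. Append the colourings of each to the list of the other. The resulting conditions have the same image under $\pi$. They are still lower bounds, because at stage $\zeta$ every appended colouring restricts to a member of $F(r_0^\zeta)=F(r_1^\zeta)$.

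(c) Restriction preserves order and commutes with the unions in (a). So its fibre square is $\rho$-closed.

For (i), let $q\le r|\theta$ in $\mathbb R(\rho,\theta)$, and put $u=s^r\setminus\theta$. Define $r'$ to have vertex set $s^q\cup u$, threshold function $t^q\cup t^r$, and lengths $\gamma^q$ and $\iota^q$. Extend each column and each listed colouring $c$ of $q$ to $u$ as follows.

* If $r$ has a corresponding column or colouring with the same index, use its values on $u$.
* Otherwise, by (S2), $c\restriction(s^r\cap\theta)$ differs finitely from $c_k^r\restriction\theta$ for some $k$. Use $c_k^r\restriction u$. The resulting colouring restricts on $s^r$ to a member of $F(r)$.

At vertices below $\theta$, the finiteness requirements for $r'$ are those for $q$. At vertices in $u$, all edges come from $r$, so the requirements follow from (F) for $r$ and the admissibility of the members of $F(r)$. Thus $r'$ is a condition, and $r'|\theta=q$.

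The fresh edges of $r'$ over $r$ are exactly those of $q$ over $r|\theta$. This gives (E) and safety, and (S2) holds by construction. So $r'\le r$. ∎

**Lemma 4.2.** *Let $\theta$ be inaccessible and $e<2$. For $\zeta<\theta$, let $p_\zeta\in\mathbb S(\rho,\theta)$ have $\alpha_\zeta$ as a vertex, where the $\alpha_\zeta$ are distinct. Then there is $Z\in[\theta]^\theta$ such that, for $\zeta<\eta$ in $Z$, the conditions $p_\zeta$ and $p_\eta$ have a common extension containing the edge $(\alpha_\eta,\alpha_\zeta,e)$.*

*Proof.* Write $s_\zeta$ and $F_\zeta$ for the vertex set and the set of colourings of $p_\zeta$. By the $\Delta$-system lemma and counting, there are $Z\in[\theta]^\theta$ and a set $\Delta$ such that, for $\zeta<\eta$ in $Z$:

* $\Delta$ is an initial segment of $s_\zeta$, and $\alpha_\zeta\notin\Delta$;
* every element of $s_\zeta\setminus\Delta$ is below every element of $s_\eta\setminus\Delta$;
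* $p_\zeta$ and $p_\eta$ have the same $\gamma$, and an order isomorphism $s_\zeta\to s_\eta$ carries $p_\zeta$ to $p_\eta$.

Fix $\zeta<\eta$ in $Z$. Take the union of the two frames, and add the edge $(\alpha_\eta,\alpha_\zeta,e)$ with threshold $\gamma$. Edges at vertices of $\Delta$ stay inside $\Delta$ and are the same in both conditions. So this is a frame extending both given frames. It has no fresh edge over $p_\zeta$, and the added edge is its only fresh edge over $p_\eta$.

Let $F$ consist of the colourings $c$ with $c\restriction s_\zeta\in F_\zeta$ and $c\restriction s_\eta\in F_\eta$. These are admissible, there are fewer than $\rho$ of them, and $F$ is closed under finite changes. Condition (S2) is immediate over both $p_\zeta$ and $p_\eta$.

It remains to check (S1). Extend a member of $F_\zeta$ by its isomorphic copy on $s_\eta$. Extend a member of $F_\eta$ by its copy on $s_\zeta$, and then set the value at $\alpha_\zeta$ to $1-e$. These extensions are safe and belong to $F$. ∎

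### 4.2. The generic object

Any ordinal below $\theta$ can be added to a condition of $\mathbb S(\rho,\theta)$ as a vertex: add no edges, extend the columns arbitrarily, and take all extensions of the members of $F$. We can also increase $\gamma$ at will, using a member of $F$ for each new column. In particular, Lemma 4.2 shows that $\mathbb S(\rho,\theta)$ is $\theta$-Knaster when $\theta$ is inaccessible.

A generic filter therefore yields columns $f_\xi:\theta\to2$ for all $\xi<\rho$, and a set of edges with thresholds. By (E), this structure satisfies (F) for all $\alpha<\theta$ and $\xi<\rho$. Consider the following statement about it.

$(\dagger)$ For every unbounded $Y\subseteq\theta$ and every $e<2$, there is an edge $(\alpha,\beta,e)$ with $\alpha,\beta\in Y$.

**Lemma 4.3.** *If $\theta$ is inaccessible and $\mathbb L$ is $\theta$-Knaster, then $\mathbb L\times\mathbb S(\rho,\theta)$ forces $(\dagger)$.*

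*Proof.* Suppose a condition forces $\dot Y$ to be unbounded, and fix $e$. Choose extensions $(l_\zeta,p_\zeta)$ of it, for $\zeta<\theta$, that force distinct ordinals $\alpha_\zeta$ into $\dot Y$. Arrange that $\alpha_\zeta$ is a vertex of $p_\zeta$. Thin out so that the $l_\zeta$ are pairwise compatible. Lemma 4.2 now gives a common extension of two of these conditions that forces the required edge. ∎

**Lemma 4.4.** *In any model of ZFC containing the generic structure, if $\rho$ is regular, $\theta=\rho^+$ and $(\dagger)$ holds, then every uniform ultrafilter $D$ on $\rho$ is regular.*

*Proof.* There are $e<2$ and an unbounded $Y\subseteq\theta$ such that $\{\xi:f_\xi(\beta)=e\}\in D$ for all $\beta\in Y$. For $\alpha\in Y$, let
$$N_\alpha=\{\beta\in Y:(\alpha,\beta,e)\text{ is an edge}\}.$$

Suppose every $N_\alpha$ has size less than $\rho$. Enumerate $Y$ increasingly as $\langle y_\zeta:\zeta<\theta\rangle$. If $\operatorname{cf}\zeta=\rho$, then $\{\eta:y_\eta\in N_{y_\zeta}\}$ is bounded in $\zeta$. By Fodor's lemma, one bound $\eta_0$ works for all $\zeta$ in a stationary set $S$. Then $\{y_\zeta:\zeta\in S,\ \zeta>\eta_0\}$ contradicts $(\dagger)$.

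So fix $\alpha$ with $|N_\alpha|=\rho$. For $\beta\in N_\alpha$, put
$$E_\beta=\{\xi<\rho:\ f_\xi(\beta)=e\ \text{ and }\ \xi\ge t(\alpha,\beta,e)\}.$$
These sets belong to $D$, since $D$ is uniform. By (F), they form a point-finite family. ∎

## 5. The model

Start with a proper class of supercompact cardinals. If there is an inaccessible limit of supercompact cardinals, cut the universe at the least one. Apter [1] showed that there is a class forcing extension in which every ground-model supercompact $\theta$ is supercompact and remains so after any $\theta$-directed closed set forcing.

We may therefore assume that $V$ has an increasing sequence $\langle\theta_\alpha:\alpha\in\mathrm{Ord}\rangle$ of such indestructibly supercompact cardinals, and that $\mu_\alpha=\sup_{\beta<\alpha}\theta_\beta$ is singular for every limit $\alpha$.

Put $\rho_0=\omega_1$, $\rho_{\alpha+1}=\theta_\alpha$, and $\rho_\alpha=\mu_\alpha^+$ for limit $\alpha$. In $V$, define
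$$\mathbb P_\alpha=\operatorname{Col}(\rho_\alpha,{<}\theta_\alpha)\times\mathbb S(\rho_\alpha,\theta_\alpha),\qquad
\mathbb P^*_\alpha=\operatorname{Col}(\rho_\alpha,{<}\theta_\alpha)\times\mathbb R(\rho_\alpha,\theta_\alpha).$$
For an interval $J$ of ordinals, let $\mathbb P_J$ and $\mathbb P^*_J$ be the full-support products. Section 4 and the inaccessibility of $\theta_\alpha$ give the following.

* $\mathbb P^*_{[\alpha,\eta)}$ is $\rho_\alpha$-directed closed, and its coordinatewise map to $\mathbb P_{[\alpha,\eta)}$ is $\rho_\alpha$-good.
* $\mathbb P_{<\alpha}\in V_{\theta_\alpha}$, and $\mathbb P_{\le\alpha}$ is $\theta_\alpha$-Knaster.

Let $G$ be generic for the class product of the $\mathbb P_\alpha$ with set-sized supports, and let
$$W=V[G]=\bigcup_\eta V[G_{<\eta}].$$
For each $\alpha$, this forcing is the product of the $\theta_\alpha$-c.c. set forcing $\mathbb P_{\le\alpha}$ and a projection of a $\theta_\alpha$-closed class forcing. Easton's argument [7, Chapter 15] applies, with the decreasing sequences built in the closed forcing and then projected. It shows that $W\models\mathrm{ZFC}$ and that

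$(\ddagger)$ every sequence of ordinals of length less than $\theta_\alpha$ in $W$ belongs to $V[G_{\le\alpha}]$.

**Lemma 5.1.** *If $\mathbb C$ is $\rho_\alpha$-closed in $V$, then forcing with $\mathbb C$ over $V[G_{<\alpha}]$ adds no sequence of ordinals of length less than $\rho_\alpha$.*

*Proof.* This is clear for $\alpha=0$. For successor $\alpha$, the poset $\mathbb P_{<\alpha}$ is $\rho_\alpha$-c.c., and Easton's lemma applies.

Let $\alpha$ be a limit and $\beta<\alpha$. The poset $\mathbb P_{(\beta,\alpha)}\times\mathbb C$ is a projection of a $\theta_\beta$-closed poset. By Easton's lemma, every sequence of ordinals of length less than $\theta_\beta$ in the extension lies in $V[G_{\le\beta}]$. So $\mathbb C$ adds no sequence of length less than $\mu_\alpha$ over $V[G_{<\alpha}]$.

A $\mu_\alpha$-sequence is determined by a sequence of $\operatorname{cf}\mu_\alpha<\mu_\alpha$ of its proper initial segments, so no $\mu_\alpha$-sequence is added either. Every ordinal below $\rho_\alpha$ has size at most $\mu_\alpha$, and the lemma follows. ∎

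**Proposition 5.2.** *In $W$, the regular uncountable cardinals are exactly the $\rho_\alpha$, we have $\theta_\alpha=\rho_\alpha^+$, and (A) holds.*

*Proof.* No countable sequences of ordinals are added, so $\omega_1$ is preserved. Each $\theta_\alpha$ stays regular by $(\ddagger)$ and the chain condition.

Let $\alpha$ be a limit. If $\rho_\alpha$ became singular, its cofinality would be below the singular cardinal $\mu_\alpha$, and hence below $\theta_\beta$ for some $\beta<\alpha$. This again contradicts $(\ddagger)$ and the chain condition.

All cardinals strictly between $\rho_\alpha$ and $\theta_\alpha$ are collapsed. So the uncountable cardinals of $W$ are the successor cardinals $\rho_\alpha$ and the singular cardinals $\mu_\alpha$. In particular, $W$ has no measurable cardinal.

Let $\kappa$ be an infinite cardinal of $W$, with $\kappa^+=\rho_\alpha$. By Lemma 5.1 applied to the posets $\mathbb P^*_{[\alpha,\eta)}$, every subset of $\kappa$ lies in $V[G_{<\alpha}]$. There $\theta_\alpha$ is still inaccessible. Hence $2^\kappa<\theta_\alpha=\kappa^{++}$ in $W$, which is GCH. ∎

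**Proposition 5.3.** *(B) holds in $W$.*

*Proof.* Uniform ultrafilters on $\omega$ are regular. Let $\rho=\rho_\alpha$ and $\theta=\theta_\alpha$. By Lemma 4.4, it suffices to verify $(\dagger)$ in $W$ for the structure added at coordinate $\alpha$.

Let $Y\subseteq\theta$ be unbounded, and choose $\eta>\alpha+1$ with $Y\in V[G_{<\eta}]$. By forcing with the quotient, obtain a filter $H$ that is $\mathbb P^*_{(\alpha,\eta)}$-generic over $V[G_{\le\alpha}]$ and projects to $G_{(\alpha,\eta)}$. Then $Y\in V[H][G_{\le\alpha}]$.

The model $V[H]$ has no new sequences of ordinals of length less than $\theta$. So there $\theta$ is inaccessible, and $\mathbb S(\rho,\theta)$ and $\operatorname{Col}(\rho,{<}\theta)$ are computed as in $V$. Apply Lemma 4.3 in $V[H]$ with $\mathbb L=\mathbb P_{<\alpha}\times\operatorname{Col}(\rho,{<}\theta)$. It gives the required edges in $Y$. ∎

**Proposition 5.4.** *(C) holds in $W$.*

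*Proof.* In $W$, let $\kappa$ be infinite, with $\kappa^+=\rho=\rho_\alpha$ and $\kappa^{++}=\theta=\theta_\alpha$. Let $D$ be an ultrafilter on $\kappa$, and let $X$ be a $D$-system on a $\theta$-directed family $\mathcal I$. We may assume that $\Lambda=\bigcup\mathcal I$ is an ordinal. Enumerate $\mathcal I$ as $\langle a_\zeta:\zeta<\chi\rangle$, allowing repetitions, where $\chi\ge\theta$ is a cardinal.

Choose $\eta>\alpha+1$ so that all these objects lie in $N_0=V[G_{<\eta}]$. We shall find a thread in $N_0$. We make two further extensions, from each of which threads can be pulled back.

*Step 1: restoring directed closure.* Let $\mathbb Q_0\in N_0$ be the quotient of the $\rho$-good map $\mathbb P^*_{[\alpha,\eta)}\to\mathbb P_{[\alpha,\eta)}$. By Observation 3.3, a $\mathbb Q_0\times\mathbb Q_0$-extension of $N_0$ is an extension of $V[G_{<\alpha}]$ by a poset that is $\rho$-closed in $V$. By Lemma 5.1, it has no new $\kappa$-sequences of ordinals.

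By Lemma 3.1, it therefore suffices to find a thread in an arbitrary $\mathbb Q_0$-extension
$$N_1=V[G_{<\alpha}\times H_\alpha\times H],$$
where $H_\alpha\subseteq\mathbb P^*_\alpha$ and $H\subseteq\mathbb P^*_{(\alpha,\eta)}$. In $N_1$, $D$ is still an ultrafilter and $\mathcal I$ is still $\kappa^+$-directed.

*Step 2: lifting an embedding.* The poset $\mathbb P^*_{(\alpha,\eta)}$ is $\theta$-directed closed, so $\theta$ is supercompact in $V[H]$. There, take $j:V[H]\to M$ with critical point $\theta$, with $j(\theta)>\chi$, and with $M$ closed under $\chi$-sequences.

The embedding fixes $\mathbb P_{<\alpha}$ and every condition of $\mathbb P_{<\alpha}\times\mathbb P^*_\alpha$. Also,
$$j(\mathbb P^*_\alpha)=\operatorname{Col}(\rho,{<}j(\theta))\times\mathbb R(\rho,j(\theta))$$
as computed in $V$, because $M$, $V[H]$ and $V$ have the same sequences of ordinals of length less than $\rho$.

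In $V$, restriction to $\theta$ is a $\rho$-good map $j(\mathbb P^*_\alpha)\to\mathbb P^*_\alpha$. For the collapse this follows by taking unions, and for the second factor it is Lemma 4.1(c). Let $\mathbb Q_1\in N_1$ be its quotient by $H_\alpha$.

A $\mathbb Q_1\times\mathbb Q_1$-extension of $N_1$ is an extension of $V[G_{<\alpha}]$ by the product of $\mathbb P^*_{(\alpha,\eta)}$ and the fibre square of this map. That product is $\rho$-closed in $V$. By Lemmas 5.1 and 3.1, it suffices to find a thread in $N_1[K]$, for an arbitrary $\mathbb Q_1$-generic $K$.

The filter $K$ is $j(\mathbb P^*_\alpha)$-generic over $V[H][G_{<\alpha}]$. It contains $H_\alpha$, since its restrictions generate $H_\alpha$ and every condition extends its own restriction. So in $N_1[K]$ the embedding lifts to
$$j:N_1\longrightarrow M[G_{<\alpha}\times K].$$

*Step 3: the thread.* Let $U=[\chi]^{<\theta}$, which is the same set in $V$ and in $V[H]$. Since $\mathcal I$ is $\theta$-directed in $W$, for every $u\in U$ some member of $\mathcal I$ contains $\bigcup_{\zeta\in u}a_\zeta$. This statement about $U$ and $\mathcal I$ is absolute, so it holds in $N_0$ and in $N_1$.

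Now $j[\chi]\in j(U)$. By elementarity, there is $a^*\in j(\mathcal I)$ with $j(a)\subseteq a^*$ for every $a\in\mathcal I$. Write $Y=j(X)$, and for $i<\kappa$ define
$$T_i=\{x\in\Lambda:j(x)\in Y_i^{a^*}\}.$$

Fix $a\in\mathcal I$. Since $Y$ is a $j(D)$-system,
$$E=\{i<\kappa:\ Y_i^{a^*}\cap j(a)=Y_i^{j(a)}\}\in j(D).$$
The forcing $\mathbb Q_1$ adds no subsets of $\kappa$, so $E\in N_1$. As $\kappa$ is below the critical point, $j(E)=E$, and hence $E\in D$.

For $i\in E$ we have $Y_i^{a^*}\cap j(a)=j(X_i^a)$, and therefore $T_i\cap a=X_i^a$. So $\langle T_i:i<\kappa\rangle$ is a thread. ∎

By Propositions 5.2–5.4, $W$ satisfies (A), (B) and (C). By Lemmas 2.2–2.4, it satisfies (1), (2) and (3). This proves the Main Theorem. ∎

## References

1. A. W. Apter, *Laver indestructibility and the class of compact cardinals*, J. Symbolic Logic 63 (1998), 149–157.
2. H.-D. Donder, *Regularity of ultrafilters and the core model*, Israel J. Math. 63 (1988), 289–322.
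3. M. Foreman, M. Magidor and S. Shelah, *Martin's Maximum, saturated ideals and non-regular ultrafilters. Part II*, Ann. of Math. 127 (1988), 521–545.
4. S. Garti and S. Shelah, *On Depth and Depth⁺ of Boolean algebras*, Algebra Universalis 58 (2008), 243–248.
5. S. Garti and S. Shelah, *Depth of Boolean algebras*, Notre Dame J. Formal Logic 52 (2011), 307–314; arXiv:0802.4185.
6. S. Garti and S. Shelah, *Depth⁺ and Length⁺ of Boolean algebras*, arXiv:1303.3704.
7. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
8. P. Komjáth, *The chromatic number of some uncountable graphs*, in Sets, Graphs and Numbers (Budapest, 1991), Colloq. Math. Soc. János Bolyai 60.
9. K. Kunen, *Saturated ideals*, J. Symbolic Logic 43 (1978), 65–76.
10. C. Lambie-Hanson, *Squares and narrow systems*, J. Symbolic Logic 82 (2017), 834–859.
11. C. Lambie-Hanson, A. Rinot and J. Zhang, *Squares, ultrafilters and forcing axioms*, arXiv:2401.15693.
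12. J. D. Monk, *Cardinal Invariants on Boolean Algebras*, Progress in Mathematics 142, Birkhäuser, 1996.
13. D. Peterson, *Cardinal functions on ultraproducts of Boolean algebras*, J. Symbolic Logic 62 (1997), 43–59.
14. A. Shani, *Fresh subsets of ultrapowers*, Arch. Math. Logic 55 (2016), 835–845.
15. S. Shelah, *More constructions for Boolean algebras*, Arch. Math. Logic 41 (2002), 401–441.
16. S. Shelah, *The depth of ultraproducts of Boolean algebras*, Algebra Universalis 54 (2005), 91–96.
17. J. H. Silver, *Indecomposable ultrafilters and $0^\#$*, in Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math. 25, Amer. Math. Soc., 1974, 357–363.
18. J. R. Steel, *PFA implies $\mathrm{AD}^{L(\mathbb R)}$*, J. Symbolic Logic 70 (2005), 1255–1296.
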